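\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=15.00cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{\huge A Short Proof of the Central Limit Theorem\\ for Level Sets of Needlet Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the Central Limit Theorem of Shevchenko and Todino for the length of the level curves of needlet random fields on the sphere. By the divergence theorem, the length is the integral of one fixed square-integrable function of the field and its first two rescaled derivatives. A single operator norm bound allows us to replace this function by a smooth one, and also shows that the smoothed integral is asymptotically Gaussian. The argument uses no chaos expansion, two-point Kac--Rice formula, Legendre asymptotics or needlet localization, and it requires no smoothness of the angular power spectrum.
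\end{abstract}

\begin{itemize}
\item \textbf{Keywords and Phrases:} spherical needlets, level curves, closed Kac--Rice formula, second order Poincar\'e inequality, Central Limit Theorem.
\item \textbf{AMS Classification:} 60G60, 60F05, 60D05, 42C10.
\end{itemize}

\section{Introduction and Main Result}

The length of a level curve is one of the basic geometric statistics of a random field on the sphere. Let $f$ be a centred isotropic Gaussian field on $\Sp$, and write
\[
f=\sum_{\ell\geq1}f_\ell,\qquad f_\ell=\sqrt{C_\ell}\sum_{m=-\ell}^{\ell}\xi_{\ell m}Y_{\ell m}.
\]
Here $\{C_\ell\}$ is the angular power spectrum, the $\xi_{\ell m}$ are independent standard Gaussian variables, and the $Y_{\ell m}$ are real orthonormal spherical harmonics, with $\Delta Y_{\ell m}=-\ell(\ell+1)Y_{\ell m}$ (see \cite{MP}). For a single eigenfunction $f_\ell$, the fluctuations of the length were determined in \cite{W}, \cite{R}, \cite{MRW}.

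In the analysis of spherical data one often works instead with smooth averages of the $f_\ell$ over a band of frequencies. These arise from the needlets of \cite{NPW}; see \cite{BKMP} for their statistical theory. Fix a bandwidth $B>1$ and a needlet window $b$. We only use that $b$ is continuous, supported in $[1/B,B]$ and not identically zero. The needlet random field and its normalised version are
\[
\beta_j(x):=\sum_{\ell}b\Big(\frac{\ell}{B^j}\Big)f_\ell(x),\qquad
\tilde\beta_j(x):=\frac{\beta_j(x)}{\sqrt{\E[\beta_j(x)^2]}}.
\]
Cammarota and Marinucci \cite{CM} proved a Central Limit Theorem (CLT) for the area of the excursion sets of $\tilde\beta_j$. Shevchenko and Todino \cite{ST} then proved one for their boundary length
\[
\mathcal L_j(z):=\operatorname{length}\{x\in\Sp:\tilde\beta_j(x)=z\},\qquad z\in\R .
\]
The aim of this paper is to give a simple proof of the latter result. We assume only that $C_\ell$ is comparable to a power of $\ell$ (Condition \ref{cond} below), which is weaker than the assumption in \cite{ST}.

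\begin{theorem}\label{main}
Assume Condition \ref{cond} and let $z\in\R$. As $j\to\infty$, the variance of $\mathcal L_j(z)$ stays between two positive constants, and
\[
d_W\left(\frac{\mathcal L_j(z)-\E[\mathcal L_j(z)]}{\sqrt{\Var(\mathcal L_j(z))}},\,N\right)\to0,
\]
where $N$ is standard Gaussian and $d_W$ is the Wasserstein distance.
\end{theorem}

The proof in \cite{ST}, which is the only one we know of for this model, starts from the formal identity $\mathcal L_j(z)=\int\delta_z(\tilde\beta_j)|\nabla\tilde\beta_j|$ and expands it in Wiener chaoses, as Kratz and Le\'on \cite{KL} did in the plane. No chaos dominates and $\delta_z$ is not square-integrable, so the whole series has to be controlled. This is done with the diagram formula, Hilb's asymptotics, a two-point estimate near the diagonal, and contraction bounds based on needlet localization. Later work on related models also starts from the singular identity or from multi-point Kac--Rice formulas. Chaos expansions give the CLT for stationary Euclidean fields in \cite{G} and the order of the variance for Riemannian random waves in \cite{StT}. Cumulants give the CLT for families of fields with a scaling limit in \cite{AGLS}. An Ornstein--Uhlenbeck regularisation gives a nearly optimal rate for zeros of trigonometric polynomials in \cite{HSW}.

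We remove the singularity before doing any probability. Let $L=B^j$ and let $X(x)\in\R^6$ collect $\tilde\beta_j(x)$ and its rescaled first and second derivatives. The proof has three steps.
\begin{enumerate}
\item The divergence theorem gives $\mathcal L_j(z)=L\int_{\Sp}\Psi_z(X(x))\,dx$. The function $\Psi_z$ does not depend on $j$. It is square-integrable, because it blows up at worst like $1/r$ in \emph{three} variables.
\item The linear map from the coefficients $\xi_{\ell m}$ to $X\in L^2(\Sp;\R^6)$ has norm $O(1/L)$. Consequently, replacing $\Psi_z$ by a nearby smooth function changes the centred integral little, uniformly in $j$, and for a smooth function the integral is asymptotically Gaussian.
\item Differentiating the mean length with respect to the spectrum bounds the variance from below.
\end{enumerate}
In particular, we never estimate the correlation between two given points of the sphere.

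The tools themselves are known. The formula in step 1 is a one-sided form of the closed Kac--Rice formula of Angst and Poly \cite{AP}, extended to manifolds by Jubin \cite{J}. In \cite{AP} such formulas are used to obtain Malliavin differentiability and moments of nodal volumes. The variance bound in step 2 is a linearised Gaussian Brascamp--Lieb inequality, and its proof is in the spirit of the semigroup arguments of \cite{BCLM}, \cite{CDP}. The normal approximation in step 2 is the simplest case of Chatterjee's second order Poincar\'e inequality \cite{C}, which was applied to smooth integral functionals in \cite{NPR}. Step 3 is the Cram\'er--Rao inequality; like the lower bounds in \cite{KL} and \cite{ST}, it tests the length against a quadratic form in the $\xi_{\ell m}$. Our contribution is the observation that these tools together suffice. We prove all three steps, quoting from Gaussian analysis only the covariance identity and Stein's lemma.

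\subsection{Plan of the paper}
Section \ref{SecFields} contains the properties of the field that we need. Steps 1 and 2 are carried out in Section \ref{SecGauss} and step 3 in Section \ref{SecVar}. Theorem \ref{main} follows in Section \ref{SecCLT}. The Appendix, which is not needed for the theorem, shows that the same argument gives the rate $O(jB^{-j/11})$.

\section{Needlet random fields and their derivatives}\label{SecFields}

Our assumption on the power spectrum is the following.

\begin{condition}\label{cond}
There are $a\in\R$ and $c_0\geq1$ such that $c_0^{-1}\ell^{-a}\leq C_\ell\leq c_0\ell^{-a}$ for all $\ell\geq2$.
\end{condition}

In \cite{ST} one has $B=2$, and the same bounds are assumed with $a>4$, together with smoothness of $\ell^aC_\ell$ on each dyadic block.

Put $L:=B^j$. From now on, sums over $\ell$ run over $L/B\leq\ell\leq BL$, and $\xi=(\xi_{\ell m})\in\R^n$ is the corresponding standard Gaussian vector. We have
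\begin{equation}\label{field}
\tilde\beta_j=\sum_{\ell,m}\sqrt{\frac{4\pi w_\ell}{2\ell+1}}\;\xi_{\ell m}Y_{\ell m},
\end{equation}
where the $w_\ell$ are probability weights proportional to $b(\ell/L)^2(2\ell+1)C_\ell$. The factors $(2\ell+1)C_\ell$ are all comparable to $L^{1-a}$, and $L^{-1}\sum_\ell b(\ell/L)^2\to\int b^2>0$. Hence there is a constant $K$ such that, for all large $j$,
\begin{equation}\label{weights}
\sum_\ell w_\ell=1,\qquad 0\leq w_\ell\leq \frac KL .
\end{equation}
Nothing else about the model will be used: \emph{all statements below hold for every field of the form \eqref{field} satisfying \eqref{weights}, once $L\geq L_0(B,K)$.} The letters $c,C$ denote positive constants which depend only on $B$, $K$ and $z$, and may change from line to line.

The rescaled eigenvalues, their mean and their variance are
\[
\mu_\ell:=\frac{\ell(\ell+1)}{L^2}\in[B^{-2},2B^2],\qquad
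\bar\mu:=\sum_\ell w_\ell\mu_\ell,\qquad
\tau^2:=\sum_\ell w_\ell(\mu_\ell-\bar\mu)^2 .
\]

\begin{lemma}\label{spread}
We have $\tau^2\geq c$.
\end{lemma}

\begin{proof}
Consecutive $\mu_\ell$ differ by at least $2/(BL)$, so at most $\delta BL+1$ of them lie within distance $\delta$ of $\bar\mu$. For $\delta=1/(4BK)$ and $L\geq4K$ their total weight is at most $1/2$. Hence $\tau^2\geq\delta^2/2$.
\end{proof}

Let $\nabla$ and $\nabla^2$ be the gradient and the covariant Hessian on $\Sp$. Away from the poles we write them in the orthonormal frame $(\partial_\theta,\partial_\varphi/\sin\theta)$, and set
\[
X(x):=\big(\tilde\beta_j(x),\;L^{-1}\nabla\tilde\beta_j(x),\;L^{-2}\nabla^2\tilde\beta_j(x)\big).
\]
The values of $X$ are triples $y=(t,v,H)$ consisting of a number, a planar vector and a symmetric $2\times2$ matrix. Using the Hilbert--Schmidt norm for $H$, we identify them with points of the Euclidean space $\R^6$. By \eqref{field}, $X=U\xi$ for a deterministic linear map
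\[
U:\R^n\to L^2(\Sp;\R^6).
\]

\begin{lemma}\label{jet}
\emph{(i)} The operator norm of $U$ satisfies $\|U\|\leq C/L$.

\emph{(ii)} The covariance matrix $\Sigma$ of $X(x)$ does not depend on $x$, and $cI\leq\Sigma\leq CI$. Moreover, $\nabla\tilde\beta_j(x)$ is independent of $\tilde\beta_j(x)$ and has covariance $\frac12L^2\bar\mu I$.
\end{lemma}

\begin{proof}
For smooth $u$ on $\Sp$, the formulas of Green and Bochner read
\begin{equation}\label{bochner}
\int_{\Sp}|\nabla u|^2=-\int_{\Sp}u\,\Delta u,\qquad
\int_{\Sp}|\nabla^2u|^2=\int_{\Sp}(\Delta u)^2-\int_{\Sp}|\nabla u|^2 .
\end{equation}
Together with \eqref{weights} they give (i), since for $h\in\R^n$
\[
\|Uh\|^2=\sum_{\ell,m}\frac{4\pi w_\ell}{2\ell+1}\big(1+\mu_\ell+\mu_\ell^2-L^{-2}\mu_\ell\big)h_{\ell m}^2\leq\frac{C}{L^2}|h|^2 .
\]

By isotropy, the law of $X(x)=(t,v,H)$ is the same at every point and in every positively oriented orthonormal frame. Let $H_0$ be the trace-free part of $H$, which ranges over a plane. Turning the frame by an angle $\alpha$ fixes $(t,\tr H)$, rotates $v$ by $\alpha$, and rotates $H_0$ by $2\alpha$. Thus $v$ and $H_0$ have scalar covariance matrices, and the choices $\alpha=\pi$ and $\alpha=\pi/2$ show that the three blocks are uncorrelated. Averaging over $x$ and using \eqref{bochner}, we find
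\[
\E|v|^2=\bar\mu,\qquad
\E|H_0|^2=\E|H|^2-\tfrac12\E(\tr H)^2=\sum_\ell w_\ell\mu_\ell\big(\tfrac12\mu_\ell-L^{-2}\big).
\]
Both numbers lie in $[c,C]$. Finally, since $\tr H=L^{-2}\Delta\tilde\beta_j(x)$, the covariance matrix of $(t,\tr H)$ is
\[
\begin{pmatrix}1&-\bar\mu\\-\bar\mu&\bar\mu^2+\tau^2\end{pmatrix}.
\]
It has bounded entries and determinant $\tau^2\geq c$, which proves (ii).
\end{proof}

By part (ii) we can fix a measure on $\R^6$, \emph{independent of $j$}, of the form
\[
\nu(dy)=Ce^{-c|y|^2}dy,
\]
whose density is everywhere at least that of $X(x)$.

\section{Gaussian calculus}\label{SecGauss}

We recall two textbook facts. For a function $F$ on a Euclidean space with standard Gaussian vector $\xi$, let $DF$ be its gradient, and let
\[
P_sF(h):=\E F\big(sh+\sqrt{1-s^2}\,\xi\big),\qquad 0\leq s\leq1 .
\]
The first fact is the Gaussian covariance identity (\cite[Theorem 2.9.1]{NP}, written with Mehler's formula). If $F,G$ are $C^1$ with bounded gradients, then
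\begin{equation}\label{cov}
\Cov(G(\xi),F(\xi))=\int_0^1\E\langle DG(\xi),P_sDF(\xi)\rangle\,ds .
\end{equation}
Since $P_s$ is the square of the symmetric operator $P_{\sqrt s}$, it follows that
\begin{equation}\label{var}
\Var F(\xi)=\int_0^1\E|P_{\sqrt s}DF(\xi)|^2\,ds\leq\|DF\|_\infty^2 .
\end{equation}
The second fact is Stein's lemma \cite[Section 3.5]{NP}. For every square-integrable random variable $W$,
\begin{equation}\label{stein}
d_W(W,N)\leq\sup\big\{|\E[g'(W)-Wg(W)]|:\ g\in C^1(\R),\ |g'|\leq1\big\}.
\end{equation}

We apply these facts to the functionals
\[
S(\psi):=L\int_{\Sp}\psi(X(x))\,dx,\qquad\psi\in L^2(\nu).
\]

\begin{proposition}\label{gauss}
\emph{(i)} For every $\psi\in L^2(\nu)$ we have $\Var S(\psi)\leq C\|\psi\|_{L^2(\nu)}^2$.

\emph{(ii)} Let $\psi\in C_c^\infty(\R^6)$, $\sigma>0$ and $W_\psi:=(S(\psi)-\E S(\psi))/\sigma$. Then
\[
d_W(W_\psi,N)\leq|1-\E W_\psi^2|+\frac{C\,\|D\psi\|_\infty\|D^2\psi\|_\infty}{\sigma^2L}.
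\]
\end{proposition}

\begin{proof}
(i) By Minkowski's inequality, $\|S(\psi)\|_{L^2(\Omega)}\leq4\pi L\|\psi\|_{L^2(\nu)}$. For fixed $j$, both sides of (i) are therefore continuous on $L^2(\nu)$, and we may assume $\psi\in C_c^\infty(\R^6)$.

Put $V:=\Sigma^{-1/2}U$ and $\phi:=\psi\circ\Sigma^{1/2}$. By Lemma \ref{jet}, $\|V\|\leq C/L$, and $(V\xi)(x)$ is a standard Gaussian vector in $\R^6$ for each $x$. We have $S(\psi)=F(\xi)$, where
\begin{equation}\label{grad}
F(h):=L\int_{\Sp}\phi\big((Vh)(x)\big)\,dx,\qquad DF(h)=L\,V^*\big[(D\phi)\circ(Vh)\big].
\end{equation}
Replace $h$ by $sh+\sqrt{1-s^2}\,\xi$ and take expectations. As $V^*$ is linear and each $(V\xi)(x)$ is standard Gaussian, we get
\[
P_sDF(h)=L\,V^*\big[(P_sD\phi)\circ(Vh)\big],
\]
where $P_s$ acts in $\R^n$ on the left and in $\R^6$ on the right. Now apply the equality in \eqref{var}, first in $\R^n$ and then in $\R^6$:
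\[
\Var S(\psi)\leq L^2\|V\|^2\int_{\Sp}\int_0^1\E\big|P_{\sqrt s}D\phi\big((V\xi)(x)\big)\big|^2ds\,dx
=L^2\|V\|^2\int_{\Sp}\Var\psi(X(x))\,dx .
\]
The right-hand side is at most $C\|\psi\|^2_{L^2(\nu)}$.

(ii) By \eqref{grad}, for all $h,h'\in\R^n$,
\begin{align*}
|DF(h)|&\leq\sqrt{4\pi}\,L\|V\|\,\|D\phi\|_\infty\leq C\|D\psi\|_\infty,\\
|DF(h)-DF(h')|&\leq L\|V\|^2\|D^2\phi\|_\infty|h-h'|\leq\frac CL\|D^2\psi\|_\infty|h-h'| .
\end{align*}
The averages $P_sDF$ obey the same two bounds. Hence the smooth function
\[
\Gamma:=\int_0^1\langle DF,P_sDF\rangle\,ds
\]
satisfies $\|D\Gamma\|_\infty\leq C\|D\psi\|_\infty\|D^2\psi\|_\infty/L$. By \eqref{cov} we have $\E\Gamma(\xi)=\sigma^2\E W_\psi^2$ and, for $g$ as in \eqref{stein},
\[
\E[W_\psi g(W_\psi)]=\sigma^{-2}\,\E[g'(W_\psi)\Gamma(\xi)].
\]
Therefore
\[
d_W(W_\psi,N)\leq\E|1-\sigma^{-2}\Gamma(\xi)|\leq|1-\E W_\psi^2|+\sigma^{-2}\sqrt{\Var\Gamma(\xi)},
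\]
and \eqref{var} applied to $\Gamma$ finishes the proof.
\end{proof}

We now show that the length is one of the functionals $S(\psi)$. The computation is that of \cite{AP} and \cite{J}. For $(t,v,H)\in\R^6$ put $r:=\sqrt{(t-z)^2+|v|^2}$ and
\begin{equation}\label{Psi}
\Psi_z(t,v,H):=\mathbf 1_{\{t>z\}}\left(\frac{(t-z)|v|^2+\langle Hv,v\rangle}{r^3}-\frac{\tr H}{r}\right).
\end{equation}

\begin{proposition}\label{length}
For every $z\in\R$ we have $\Psi_z\in L^2(\nu)$, and $\mathcal L_j(z)=S(\Psi_z)$ almost surely.
\end{proposition}

\begin{proof}
The function $r^{-2}$ is locally integrable in $(t,v)\in\R^3$, and $|\Psi_z|\leq1+3|H|/r$. Hence both $1/r$ and $\Psi_z$ belong to $L^2(\nu)$.

Now take $(t,v,H)=X(x)$. Then $r$ does not depend on the frame and is a Lipschitz function on $\Sp$. If it vanished at a point, the integral $\int_{\Sp}r^{-2}dx$ would diverge, because the sphere has dimension two. But this integral has finite mean. So almost surely $r>0$ everywhere.

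On this event $z$ is a regular value of $\tilde\beta_j$, and $v/r$ is a smooth vector field on $\Sp$. On the boundary of $\{\tilde\beta_j>z\}$ it equals the inward unit normal $v/|v|$. The divergence theorem gives
\[
\mathcal L_j(z)=-\int_{\{\tilde\beta_j>z\}}\operatorname{div}\Big(\frac vr\Big)\,dx .
\]
Since $\operatorname{div}v=L\tr H$ and $r\nabla r=L\big((t-z)v+Hv\big)$, the right-hand side is $S(\Psi_z)$.
\end{proof}

\section{Variance bounds for $\mathcal L_j(z)$}\label{SecVar}

Propositions \ref{gauss}(i) and \ref{length} already give $\Var(\mathcal L_j(z))\leq C$. We deduce the matching lower bound from the classical formula for the mean.

\begin{lemma}\label{mean}
For every $z\in\R$ we have $\E[\mathcal L_j(z)]=\pi L\sqrt{2\bar\mu}\;e^{-z^2/2}$.
\end{lemma}

\begin{proof}
By the coarea formula and Lemma \ref{jet}(ii), for every interval $A\subset\R$,
\[
\int_A\E[\mathcal L_j(z)]\,dz=\int_{\Sp}\E\big[\mathbf 1_A(\tilde\beta_j(x))\,|\nabla\tilde\beta_j(x)|\big]dx
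=4\pi\,\mathbb P(N\in A)\,\frac{L\sqrt{\pi\bar\mu}}{2}.
\]
This proves the formula for almost every $z$. If $p$ is the Gaussian density of $X(x)$, Proposition \ref{length} gives
\[
\E[\mathcal L_j(z)]=4\pi L\int_{\R^6}\Psi_0(t,v,H)\,p(t+z,v,H)\,dt\,dv\,dH .
\]
This is continuous in $z$ by dominated convergence, so the formula holds for every $z$.
\end{proof}

\begin{proposition}\label{lower}
We have $\Var(\mathcal L_j(z))\geq c$.
\end{proposition}

\begin{proof}
Let $e_\ell:=\mu_\ell-\bar\mu$. For small $|s|$, let $\E_s$ denote the expectation under which the $\xi_{\ell m}$ are independent centred Gaussian variables with variances $1+se_\ell$. This has the effect of replacing the weights in \eqref{field} by $w_\ell(1+se_\ell)$. The new weights still sum to one, so they satisfy \eqref{weights} with $2K$ in place of $K$, and $\bar\mu$ becomes $\bar\mu+s\tau^2$. By Lemma \ref{mean},
\[
\E_s[\mathcal L_j(z)]=\pi L\sqrt{2(\bar\mu+s\tau^2)}\;e^{-z^2/2}.
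\]
We differentiate at $s=0$. On the left we may differentiate the Gaussian density under the integral sign, because $\mathcal L_j(z)$ is a square-integrable function of $\xi$. We obtain
\[
\E[\mathcal L_j(z)\,Q]=\frac{\pi L\tau^2e^{-z^2/2}}{\sqrt{2\bar\mu}}\geq cL,
\qquad\text{where}\quad Q:=\frac12\sum_{\ell,m}e_\ell(\xi_{\ell m}^2-1),
\]
the inequality being Lemma \ref{spread}. Since $\E Q=0$ and $\E Q^2=\frac12\sum_\ell(2\ell+1)e_\ell^2\leq CL^2$, the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\section{Central Limit Theorem}\label{SecCLT}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{SecVar}, $\sigma^2:=\Var(\mathcal L_j(z))$ lies in $[c,C]$. Put $W:=(\mathcal L_j(z)-\E[\mathcal L_j(z)])/\sigma$. Take any $\psi\in C_c^\infty(\R^6)$, let $\delta:=\|\Psi_z-\psi\|_{L^2(\nu)}$, and define $W_\psi$ as in Proposition \ref{gauss}(ii) with this $\sigma$. Propositions \ref{length} and \ref{gauss}(i) give
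\[
\E(W-W_\psi)^2=\sigma^{-2}\Var S(\Psi_z-\psi)\leq C\delta^2 .
\]
Hence $d_W(W,W_\psi)\leq C\delta$ and, since $\E W^2=1$, also $|1-\E W_\psi^2|\leq C(\delta+\delta^2)$. By Proposition \ref{gauss}(ii),
\begin{equation}\label{final}
d_W(W,N)\leq C(\delta+\delta^2)+\frac CL\,\|D\psi\|_\infty\|D^2\psi\|_\infty .
\end{equation}
Neither $\Psi_z$ nor $\nu$ depends on $j$. Keeping $\psi$ fixed, we therefore get
\[
\limsup_{j\to\infty}d_W(W,N)\leq C(\delta+\delta^2).
\]
As $C_c^\infty(\R^6)$ is dense in $L^2(\nu)$, we can make $\delta$ arbitrarily small.
\end{proof}

\section{Appendix}

\subsection{A rate of convergence}
The theorem in \cite{ST} is stated without a rate. An explicit choice of $\psi$ in \eqref{final} provides one, although we do not expect the exponent to be sharp.

\begin{proposition}
The distance in Theorem \ref{main} is $O(jB^{-j/11})$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\varepsilon<1/4$, $R\geq1$ and $y=(t,v,H)$, set
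\[
\psi(y):=\Psi_z(y)\,\chi\Big(\frac{t-z}{\varepsilon}\Big)\Big(1-\chi\Big(\frac{|y|}{R}\Big)\Big).
\]
Then $\psi\in C_c^\infty(\R^6)$, and $r\geq\varepsilon$ and $|H|\leq2R$ on its support. The bracket in \eqref{Psi} is affine in $H$. Its coefficients are smooth for $r>0$ and homogeneous of degree $0$ or $-1$ in $(t-z,v)$. Hence $\|D^k\psi\|_\infty\leq CR\,\varepsilon^{-k-1}$ for $k=1,2$.

The difference $\Psi_z-\psi$ is bounded in absolute value by $1+3|H|/r$, and vanishes outside the union of $\{0<t-z<2\varepsilon\}$ and $\{|y|>R\}$. On the first set we use
\[
\int_{\R^2}\frac{e^{-c|v|^2}}{u^2+|v|^2}\,dv\leq C\log\frac1u,\qquad 0<u\leq\frac12,
\]
and on the second $e^{-c|y|^2}\leq e^{-cR^2/2}e^{-c|y|^2/2}$. This gives $\delta^2\leq C\varepsilon\log(1/\varepsilon)+Ce^{-cR^2/2}$, so that \eqref{final} becomes
\[
d_W(W,N)\leq C\Big(\sqrt{\varepsilon\log(1/\varepsilon)}+e^{-cR^2/4}+\frac{R^2}{\varepsilon^5L}\Big).
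\]
Take $\varepsilon=L^{-2/11}$ and let $R^2$ be a large multiple of $\log L$. The right-hand side is then at most $CL^{-1/11}\log L$.
\end{proof}

\end{document}
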